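# Fast frictionless cooling of all the phonons of an interacting gas in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interacting one-dimensional gas can be expanded in any prescribed time, using only the trap frequency, so that all its infinitely many hydrodynamic phonon modes end with their initial populations. The process has a sharp limit: sound must cross the cloud once while it lasts, so very fast expansions require a transient compression. Below this limit we determine the least number of phonons created, in closed form for the weakly interacting Bose gas. For isotropic traps in higher dimensions, no finite-time expansion spares all modes unless the gas is scale invariant.

---

An expanded cloud may look perfectly at rest and still have been heated. One scaling factor fixes its size, whereas its temperature is stored in a whole ladder of sound modes, each of which can be excited by a fast expansion. For noninteracting atoms this difficulty does not arise. Chen *et al.* [1] showed that a suitable trap frequency $\omega(t)$ preserves all level populations in an arbitrarily short time, and minimal times under bounds on $\omega^2$ are known [2,3]. The method extends to scale-invariant gases, and to others if the interaction is modulated along with the trap [4].

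With the trap as the only control and no scale invariance, less has been achieved. The Thomas-Fermi profile can be brought to rest [5]. Rohringer *et al.* [6] did this for a one-dimensional Bose gas and argued, by averaging over fast oscillations, that phonon numbers are then approximately conserved. That argument needs modes that are fast compared with the expansion. Exact shortcuts for Luttinger liquids use auxiliary terms in the Hamiltonian [7], and reflectionless frequency pulses [8] last forever and return to the initial frequency. For interaction ramps in a uniform liquid, numerical optimization gives almost perfect transfer beyond a time proportional to the system size [9].

In this Letter we solve the problem exactly within the hydrodynamic theory of phonons. We call a trajectory $\omega(t)$ *frictionless* if it leaves the cloud at rest in the final trap and preserves the populations of every phonon mode, for any initial phonon state. For any frequency ratio we prove the following.

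(A) Frictionless trajectories exist whenever sound is allowed more than one crossing of the cloud, and never with less than one. Below the threshold the least number of phonons created is given by Eqs. (13), (14) and (16).

(B) Frictionless trajectories exist for every laboratory duration $t_f>0$.

(C) In isotropic traps in $d\ge2$ dimensions there are none, unless the gas is scale invariant.

The condition of Ref. [1] turns out to be the first of our infinitely many conditions, so (B) contains that result.

We take a potential $m\omega(t)^2x^2/2$, with $\omega=\omega_0$ for $t\le0$ and $\omega=\omega_f<\omega_0$ for $t\ge t_f$. In between, $\omega^2$ is continuous and may be negative. The chemical potential at density $\rho$ is $\mu=g\rho^\nu$, with $0<\nu<2$. The weakly interacting Bose gas has $\nu=1$. Cigar-shaped condensates and unitary Fermi gases have $\nu=1/2$ and $2/5$. Initially $\mu=\mu_0(y)=m\omega_0^2(R^2-y^2)/2$.

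The fluid element that starts at $y$ obeys $\ddot x=-\omega^2x-\partial_x\mu/m$, with $\mu=\mu_0(y)(\partial_yx)^{-\nu}$. Put $x=b(t)[y+\xi(y,t)]$. At zeroth order in $\xi$ one finds the scaling equation [10]

$$\ddot b+\omega(t)^2b=\omega_0^2/b^{1+\nu}.\tag{1}$$

The cloud starts and ends at rest if $b(0)=1$, $b(t_f)=(\omega_0/\omega_f)^{2/(2+\nu)}$, and $\dot b=\ddot b=0$ at both ends. We assume these conditions throughout. At first order,

$$\partial_t(b^2\partial_t\xi)=-\frac{\omega_0^2}{b^\nu}\Big[\xi+(1+\nu)y\,\partial_y\xi-\frac\nu2(R^2-y^2)\,\partial_y^2\xi\Big].\tag{2}$$

The operator in brackets is symmetric for the weight $(R^2-y^2)^{1/\nu}$. Its eigenfunctions are the orthogonal polynomials of degree $n-1$, $n\ge1$, which form a complete set. Their leading coefficients give the known frequencies [11]

$$\Omega_n=ck_n,\qquad k_n=\sqrt{n(n+2\lambda)},\qquad c=\omega_0\sqrt{\nu/2},\qquad \lambda=\frac1\nu-\frac12>0.\tag{3}$$

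Mode $n$ therefore has the Hamiltonian $p_n^2/(2b^2)+\Omega_n^2q_n^2/(2b^\nu)$. It will be useful to add the point $k_0=0$. Note that $k_{n+1}-k_n\ge1$.

Let us introduce an acoustic time $\eta$ and a logarithmic size $r$,

$$\eta=c\int_0^t\frac{dt'}{b^{1+\nu/2}},\qquad r=\frac{2-\nu}{4}\ln b,\qquad w=\frac{dr}{d\eta},\tag{4}$$

and call $\tau=\eta(t_f)$ the acoustic duration. In the coordinate $y$, sound travels at the speed $c\sqrt{R^2-y^2}\,b^{-1-\nu/2}$. Thus $\tau/\pi$ counts the crossings of the cloud, and in the initial trap one crossing takes $t_s=\pi/c$. With $\kappa=(4+2\nu)/(2-\nu)$,

$$t_f=\frac1c\int_0^\tau e^{\kappa r}d\eta,\qquad \int_0^\tau w\,d\eta=r_f\equiv\frac1\kappa\ln\frac{\omega_0}{\omega_f}.\tag{5}$$

Conversely, any real $C^1$ function $w$ that vanishes outside $[0,\tau]$ and has area $r_f$ defines an admissible $b(t)$. Equation (1) then gives a continuous $\omega(t)^2$.

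The annihilation operator $a_n=(e^{r}\Omega_nq_n+ie^{-r}p_n)/\sqrt{2\hbar\Omega_n}$ satisfies

$$\frac{da}{d\eta}=-ika+wa^\dagger\tag{6}$$

with $k=k_n$. Hence $a(\tau)=\alpha(k)a(0)+\beta(k)a^\dagger(0)$, with $|\alpha|^2-|\beta|^2=1$. A stationary state with mean occupation $N_n$ gains $(2N_n+1)|\beta(k_n)|^2$ phonons, and the ground state gains $\mathcal N=\sum_{n\ge1}|\beta(k_n)|^2$ in total. If $\beta(k_n)=0$, the operator $a_n$ only acquires a phase. So a trajectory is frictionless exactly when

$$\beta(k_n)=0\quad\text{for all }n\ge1.$$

A thermal state is then cooled by the factor $\omega_f/\omega_0$.

For $n=1$ we have $\Omega_1=\omega_0$, and Eqs. (1) and (2) show that $x=bq_1$ obeys $\ddot x+\omega^2x=0$. Thus $\beta(k_1)=0$ is the single-atom condition of Ref. [1]. For $\nu=2$, the Tonks-Girardeau gas, $w$ vanishes identically, which explains why the other conditions are automatic in that case.

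Our strategy is to design the whole function $\beta(k)$ and deduce the trap from it. Regard $w$ as a function of $u=\eta-\tau/2$. In the interaction picture, Eq. (6) becomes the Zakharov-Shabat system

$$\frac{dV}{du}=\begin{pmatrix}0&we^{2iku}\\ \bar we^{-2iku}&0\end{pmatrix}V,\qquad V(-\infty)=1,\qquad V(\infty)=\begin{pmatrix}A&\beta\\ \beta^*&A^*\end{pmatrix}.\tag{7}$$

Here $\alpha=e^{-ik\tau}A$ and $A^*(k)=\overline{A(\bar k)}$, and likewise for $\beta^*$. For real $w$, iteration gives

$$\beta(k)=\sum_{j\ \mathrm{odd}}\ \int_{u_1>\dots>u_j}w(u_1)\cdots w(u_j)\,e^{2ik(u_1-u_2+\dots+u_j)}\,d^ju.\tag{8}$$

The terms with even $j$ sum to $A$.

The alternating sum in Eq. (8) lies between $u_j$ and $u_1$. Hence

$$\beta(k)=\hat B(k)\equiv\int B(u)e^{2iku}du,$$

where $B=\sum_jB_j$ is real and supported in $[-\tau/2,\tau/2]$. It is bounded, because $|B_j|\le\|w\|_\infty\|w\|_1^{j-1}/(j-1)!$. Moreover $\beta(0)=\sinh r_f$, whatever the shape of $w$. Since the $k_n$ are separated, the Plancherel-Pólya inequality [12] holds for any $B$ with this support:

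$$\sum_{n\ge0}|\hat B(k_n)|^2\le C_\tau\|B\|_2^2.\tag{9}$$

The converse is the key to the design. *Every smooth real $B$ supported in $[-\tau/2,\tau/2]$ comes from a smooth real $w$ supported in the same interval.* This principle is known in pulse design and in spectral theory [13]. We derive the form needed here from the standard inverse scattering theorem for Eq. (7) [14]. That theorem states that $w\mapsto\beta$ is a bijection of the Schwartz space of complex functions, inverted by a linear Marchenko equation. It also states that $A$ and $1/A$ are analytic for $\mathrm{Im}\,k>0$, and bounded and continuous up to the real axis.

Let $w$ be the Schwartz function with $\beta=\hat B$. Replacing $w$ by $\bar w$ replaces $\beta(k)$ by $\beta^*(-k)=\beta(k)$, so $w$ is real by uniqueness. Now cut $w$ at some $u_0\ge\tau/2$, and write $V(\infty)=V_+V_-$ for the later and earlier parts. The upper right entry of $V_-=V_+^{-1}V(\infty)$ gives

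$$e^{-2iku_0}\beta_+=e^{-2iku_0}\,\frac{A_+^*\beta-\beta_-}{A^*}.\tag{10}$$

By the series (8) and the support of $B$, the left side is bounded and analytic in the upper half plane, and the right side in the lower one. By Liouville's theorem both are constant. The constant is zero, since $\beta_+\to0$ along the real axis. Then

$$0=\partial\beta_+/\partial u_0=-A_+w(u_0)e^{2iku_0},$$

and $|A_+|\ge1$ for real $k$ forces $w(u_0)=0$. Reflecting $w$ changes $\beta(k)$ into $\beta(-k)$, so the same argument applies at the other end.

We can now prove (A). Put $s=\sqrt{k^2+\lambda^2}$, so that $k_n$ corresponds to $s=n+\lambda$. Define

$$F(s)=\frac1\pi\int_0^\pi\phi_0(z)\cos(sz)\,dz,\qquad \phi_0(z)=[2\cos(z/2)]^{2\lambda}.\tag{11}$$

For $|z|<\pi$, the function $\phi_0e^{i\lambda z}=(1+e^{iz})^{2\lambda}$ has no negative Fourier components and has mean one. Therefore $F(\lambda)=1$, and $F(n+\lambda)=0$ for all $n\ge1$.

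Fix a smooth even function $\chi\ge0$ of unit area supported in $[-1,1]$, and let $h(k)=\int\chi(z)e^{ikz}dz$. For $\tau>\pi$ choose

$$\beta(k)=\sinh r_f\;F\big(\sqrt{k^2+\lambda^2}\big)\,h[(\tau-\pi)k].\tag{12}$$

For $\nu=1$ the middle factor is simply $-\cos(\pi\sqrt{k^2+1/4})/(\pi k^2)$. The function (12) is even and entire, of exponential type at most $\tau$, and it is real and rapidly decreasing on the real axis. By the Paley-Wiener theorem [12] it equals $\hat B$ for a smooth real $B$ supported in $[-\tau/2,\tau/2]$. The corresponding $w$ has area $r_f$, because $\beta(0)=\sinh r_f$. It gives a smooth frictionless trajectory for every $\tau>\pi$, however large the expansion.

For $\tau<\pi$, the same correspondence turns the nonlinear problem of optimizing the trap into a linear one:

$$\inf\mathcal N=\sinh^2r_f\;f_\nu(\tau),\qquad f_\nu(\tau)=\inf_{\Phi(\lambda)=1}\ \sum_{n\ge1}\Phi(n+\lambda)^2.\tag{13}$$

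The first infimum is over trajectories of acoustic duration $\tau$. The second is over functions $\Phi(s)=\int_0^\tau\phi(z)\cos(sz)\,dz$ with real $\phi\in L^2(0,\tau)$.

To prove Eq. (13), note that for any trajectory $\mathrm{Re}\,\beta(k)=\int B\cos(2ku)\,du$ extends to an entire function of $k^2$. As a function of $s$ it is even, entire, of type at most $\tau$, and square integrable on the real axis. By Paley-Wiener it equals $\sinh r_f\,\Phi(s)$ for an allowed $\Phi$, and this gives the lower bound. Only boundedness of $w$ was used, so the bound also covers bang-bang trajectories and delta kicks.

Conversely, an allowed $\Phi$, read as a function of $k$, equals $\hat B$ for a real $B\in L^2(-\tau/2,\tau/2)$. Approximate $B$ in $L^2$ by smooth functions supported in the interval, normalized to $\hat B(0)=1$. By Eq. (9) the sums converge. After multiplication by $\sinh r_f$, each approximant is realized by a trajectory. This proves Eq. (13).

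For the weakly interacting Bose gas, $\lambda=1/2$. The functions $\cos[(n+\frac12)z]$, $n\ge0$, form an orthogonal basis on $(0,\pi)$, so

$$1+\sum_{n\ge1}\Phi(n+\tfrac12)^2=\frac\pi2\|\phi\|_2^2 .$$

By the Cauchy-Schwarz inequality the best $\phi$ is proportional to $\cos(z/2)$ on $(0,\tau)$, and it has $\|\phi\|_2^2=2/(\tau+\sin\tau)$. We obtain the exact law

$$\boxed{\ \inf\mathcal N=\sinh^2\!\Big(\frac16\ln\frac{\omega_0}{\omega_f}\Big)\,\frac{\pi-\tau-\sin\tau}{\tau+\sin\tau}\ }\qquad(\nu=1,\ 0<\tau\le\pi).\tag{14}$$

For general $\nu$, observe that $e^{i\lambda z}(1+e^{iz})^{-2\lambda}=1/\phi_0$ is real for $|z|<\pi$. Expand it in the binomial series, with Abel summation, and differentiate its imaginary part. As an identity of distributions on $(-\pi,\pi)$,

$$\sum_{n\ge0}(-1)^nd_n\cos[(n+\lambda)z]=0,\qquad d_n=\frac{(n+\lambda)\,\Gamma(n+2\lambda)}{\lambda\,n!\,\Gamma(2\lambda)}.\tag{15}$$

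Here $d_0=1$ and $d_n=O(n^{2\lambda})$.

Let $\epsilon=\pi-\tau$. Test Eq. (15) against the even extension of $\phi$, convolved with $(2/\epsilon)\chi(2z/\epsilon)$. This test function is smooth and supported inside $(-\pi,\pi)$, so

$$\sum_{n\ge0}(-1)^nd_nh_n\Phi(n+\lambda)=0,\qquad h_n=h[\epsilon(n+\lambda)/2].$$

Cauchy-Schwarz now gives $f_\nu\ge h_0^2/\sum_{n\ge1}d_n^2h_n^2$. As $\epsilon\to0$, the numerator tends to one and the denominator is $O(\epsilon^{-4\lambda-1})$.

For an upper bound, take $\phi$ proportional to $\phi_0$ on $(0,\tau)$. Before normalization, $\Phi(\lambda)\to\pi$ as $\epsilon\to0$, and $\Phi(n+\lambda)=-\int_\tau^\pi\phi_0\cos[(n+\lambda)z]\,dz$ for $n\ge1$. By Bessel's inequality the sum of the squares is at most a constant times $\int_\tau^\pi\phi_0^2\,dz=O(\epsilon^{4\lambda+1})$. Thus, near the threshold,

$$C_1(\pi-\tau)^{4/\nu-1}\le f_\nu(\tau)\le C_2(\pi-\tau)^{4/\nu-1},\tag{16}$$

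with positive constants that depend only on $\nu$. Since $f_\nu$ is nonincreasing, it is positive for all $\tau<\pi$. This completes the proof of (A).

In laboratory terms, Eq. (4) gives $\tau\le ct_f\,b_{\min}^{-1-\nu/2}$, where $b_{\min}$ is the smallest value of $b$. Every frictionless trajectory therefore satisfies

$$b_{\min}\le(t_f/t_s)^{2/(2+\nu)}.\tag{17}$$

No expansion faster than $t_s$ can be frictionless unless it compresses the cloud on the way.

As an example take $\nu=1$ and the frequencies of Ref. [1], $\omega_0=2\pi\times250$ Hz and $\omega_f=2\pi\times2.5$ Hz. Then $t_s\approx2.8$ ms, $b(t_f)\approx21.5$ and $\sinh^2r_f\approx0.71$. The usual fifth-degree polynomial for $b$ [1,5] obeys $b\ge1+82(t/t_f)^3$ in the first half of the process and $b\ge11$ in the second. This gives $\tau\le0.23\,ct_f$, so that ansatz cannot be frictionless for $t_f<12$ ms. At $t_f=2$ ms, Eq. (14) shows that it creates at least $1.5$ phonons even at zero temperature.

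We turn to (B). Equation (17) suggests a way around $t_s$, since sound crosses a compressed cloud quickly. The compression must itself be fast, however, and it excites the phonons. We shall remove these excitations while the cloud is small, using elementary blocks obtained by linearization, as is customary in bilinear control [15].

For sequences $\zeta=(\zeta_n)_{n\ge0}$ with real $\zeta_0$, put $\|\zeta\|^2=\sum_n(1+n)^4|\zeta_n|^2$. We claim that *there are constants $\ell>0$ and $0<\delta<1$, depending only on $\nu$, such that each $\zeta$ with $\|\zeta\|\le\delta$ is realized by a real $C^1$ block $w$ of acoustic duration $\ell$, with*

$$\beta(k_n)/\alpha(k_n)=\zeta_n\quad(n\ge0),\qquad \|w\|_1\le1.\tag{18}$$

Such a block changes $r$ by $\operatorname{artanh}\zeta_0$.

To prove the claim, consider real $w$ in the Sobolev space $H^2(\mathbb R)\subset C^1$, supported in $[-\ell/2,\ell/2]$. Each $B_j$ is a $j$-linear form in $w$. It is dominated by the convolution of the absolute values of its arguments, with alternate ones reflected. Young's inequality gives

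$$\|B_j(w_1,\dots,w_j)\|_2\le\ell^{(j-1)/2}\prod_i\|w_i\|_2 .$$

Translating all the arguments translates $B_j$, so its derivatives obey the Leibniz rule. The same bound therefore holds in $H^2$, with an extra factor $O(j^2)$. Apply Eq. (9) to $B$ and $B''$ and use $k_n\ge n$. It follows that $w\mapsto(\beta(k_n))_n$ is analytic near $w=0$ in the norm $\|\cdot\|$. The map $w\mapsto(A(k_n))_n$ is analytic in the supremum norm and equals $1$ at $w=0$. Hence $w\mapsto(\beta(k_n)/A(k_n))_n$ is analytic near zero, with derivative $w\mapsto(\hat w(k_n))_n$.

This derivative is onto when $\ell$ is large. Extend the data by $k_{-n}=-k_n$ and $\zeta_{-n}=\bar\zeta_n$, and set

$$w(u)=\frac2\ell\,\chi(2u/\ell)\sum_{j\in\mathbb Z}\gamma_je^{-2ik_ju},\qquad\text{so that}\qquad \hat w(k_n)=\sum_jh[\ell(k_n-k_j)]\,\gamma_j .$$

The diagonal entries of this matrix equal one, and the others are at most $C\ell^{-4}|n-j|^{-4}$. Since $(1+|n|)^2\le(1+|j|)^2(1+|n-j|)^2$, the off-diagonal part has operator norm $O(\ell^{-4})$ in the weighted space. For large $\ell$ the equations $\hat w(k_n)=\zeta_n$ therefore have a unique solution $\gamma$. Uniqueness gives $\gamma_{-j}=\bar\gamma_j$, so $w$ is real, and the dual form of Eq. (9) gives $w\in H^2$.

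Graves' theorem [16] states that a $C^1$ map of Banach spaces with surjective derivative at a point sends every neighborhood of that point onto a set containing a ball about its image. This proves Eq. (18), because $\alpha$ and $A$ differ by known phases, equal to one at $k=0$.

We now build a frictionless descent from either trap, that is, from $r=0$ or from $r=r_f$. First lower $r$ monotonically to $-D$, with $D\ge1$, using a pulse $w$ of shape $-\chi$ and acoustic duration $\tau_0\le1$. This takes a laboratory time at most $\tau_0e^{\kappa r_f}/c$. Write the resulting excitations as $|\beta(k_n)|=\sinh\theta_n$ for $n\ge1$, and set $\theta_0=0$.

For $\tau_0=1$, the Leibniz rule and Eq. (8) give

$$\|B'''\|_1\le\sum_j\frac{j^3M^j}{j!},\qquad M=\int\max_{i\le3}|w^{(i)}|\,du=O(D).$$

For other $\tau_0$, replace $k$ by $\tau_0k$. Thus $\theta_n\le Ce^{CD}(\tau_0n)^{-3}$, where $C$ is independent of $D$ and $\tau_0$. We may therefore choose an integer $K=O(e^{CD}\tau_0^{-3})$, the same for both descents, with $\|\theta\|/K\le\delta/2$.

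Next append $K$ blocks. If a block $(\alpha',\beta')$ follows a process $(\alpha,\beta)$, the combined coefficient is $\alpha'\beta+\beta'\bar\alpha$. At each $k_n$, $n\ge1$, use Eq. (18) to give $\beta'/\alpha'$ the modulus $\tanh(\theta_n/K)$ and the phase of $-\beta/\bar\alpha$. If $|\beta|=\sinh\vartheta$ before the block, then after it the modulus is

$$\cosh\vartheta\,\cosh(\theta_n/K)\,[\tanh\vartheta-\tanh(\theta_n/K)]=\sinh(\vartheta-\theta_n/K).$$

After $K$ blocks, every $\beta(k_n)$ with $n\ge1$ is exactly zero.

The entry $\zeta_0$ is still free. Let $\sigma=\operatorname{artanh}(\delta/2)$ and $J=\min\{K,\lceil(\ln K)/(\kappa\sigma)\rceil\}$. Take $\zeta_0=-\delta/2$ in the first $J$ blocks and $\zeta_0=0$ in the rest, so that $\|\zeta\|\le\delta$ always. During block $i=0,\dots,K-1$ we have $r\le1-D-\sigma\min(i,J)$. By Eq. (5), the whole descent lasts at most

$$\frac{\tau_0e^{\kappa r_f}}{c}+\frac{\ell\,e^{\kappa(1-D)}}{c}\Big(\frac1{1-e^{-\kappa\sigma}}+1\Big).\tag{19}$$

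The number of blocks has dropped out, because the acoustic clock runs faster as the cloud shrinks.

Both descents end at rest at $r=-D-J\sigma$. Time reversal, $w(u)\to-w(-u)$, changes $\beta$ into $-\bar\beta$ for real $k$, so it preserves the frictionless property. The descent from the initial trap, followed by the reversed descent from the final trap, is therefore a frictionless expansion. Its duration is at most twice the quantity (19), which is as small as we wish for small $\tau_0$ and large $D$. Waiting in the final trap adjusts the duration to any prescribed $t_f$. This proves (B).

The compression needed is only polynomial in $1/t_f$. Indeed, as $t_f\to0$ we may take $\tau_0$ and $e^{-\kappa D}$ proportional to $t_f$, and throughout the process $r\ge-D-\kappa^{-1}\ln K-\sigma-1$. Hence $b_{\min}$ is bounded below by a constant times a power of $t_f$. By Eq. (17), some power is unavoidable.

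Finally, consider an isotropic trap in $d\ge2$ dimensions, with $d\nu\ne2$. Equations (1), (4) and (5) hold with $\nu$ replaced by $d\nu$, and we may take $c=\omega_0$. In particular $r_f\ne0$.

Let $P$ be a homogeneous harmonic polynomial of degree $l\ge1$. The displacement $\boldsymbol\xi=q(t)\nabla P$ has no divergence, so to first order it leaves the chemical potential of each fluid element unchanged. The right side of Eq. (2) is then replaced by

$$-\omega_0^2b^{-d\nu}[\boldsymbol\xi+(\mathbf y\cdot\nabla)\boldsymbol\xi]=-l\,\omega_0^2b^{-d\nu}\boldsymbol\xi .$$

These surface modes [11] obey Eq. (6) with $k=\sqrt l$. But $\beta$ is entire, of exponential type, and $\beta(0)\neq0$. By Jensen's formula it has only $O(\sqrt L)$ zeros with $|k|\le\sqrt L$. Any finite-time expansion thus excites all but $O(\sqrt L)$ of the first $L$ multipoles, which proves (C).

These results are exact for the phonon theory defined by Eq. (2), which neglects quantum pressure and interactions between phonons. In a real cloud it describes the modes whose quanta stay well below the chemical potential during the process. The trajectories do not depend on the atom number or on $g$, so a single one serves however many such modes there are. The construction for (B) is an existence proof whose constants we have not optimized. As in Ref. [1], it requires large values of $|\omega^2|$ when $t_f$ is short.

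To summarize, the trap frequency alone can cool an interacting one-dimensional gas in any time without changing the population of any phonon mode. The shortest acoustic duration is one sound crossing, in the sense of an infimum, whatever the expansion ratio. Below it, the least phonon production is the product of a factor fixed by that ratio and a universal function of the acoustic duration. Finding the shortest laboratory time under a bound on $|\omega^2|$ remains open.

---

[1] X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Guéry-Odelin, and J. G. Muga, Phys. Rev. Lett. **104**, 063002 (2010); arXiv:0910.0709.

[2] P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, Phys. Chem. Chem. Phys. **11**, 1027 (2009).

[3] D. Stefanatos, J. Ruths, and J.-S. Li, Phys. Rev. A **82**, 063422 (2010); D. Stefanatos, H. Schaettler, and J.-S. Li, SIAM J. Control Optim. **49**, 2440 (2011); D. Stefanatos, arXiv:1706.07483.

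[4] V. Gritsev, P. Barmettler, and E. Demler, New J. Phys. **12**, 113005 (2010); A. del Campo, Phys. Rev. A **84**, 031606(R) (2011).

[5] J. G. Muga, X. Chen, A. Ruschhaupt, and D. Guéry-Odelin, J. Phys. B **42**, 241001 (2009); J.-F. Schaff *et al.*, EPL **93**, 23001 (2011).

[6] W. Rohringer, D. Fischer, F. Steiner, I. E. Mazets, J. Schmiedmayer, and M. Trupke, Sci. Rep. **5**, 9820 (2015). The decoupling of the phonon modes for $\nu=1$ is derived there.

[7] L. Dupays, B. Dóra, and A. del Campo, arXiv:2401.17884; L. Dupays and A. del Campo, arXiv:2404.19013.

[8] F. C. Lombardo and F. D. Mazzitelli, arXiv:2601.11256, which also reviews the analogy between mode excitation and scattering.

[9] A. Rahmani and C. Chamon, Phys. Rev. Lett. **107**, 016402 (2011).

[10] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

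[11] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996); C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).

[12] R. M. Young, *An Introduction to Nonharmonic Fourier Series* (Academic Press, 1980), Chaps. 2 and 4.

[13] J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991); S. Wahls, "Generation of time-limited signals in the nonlinear Fourier domain via b-modulation," Proc. ECOC (2017); E. Korotyaev and D. Mokeev, arXiv:2009.07031. For atom transport, where the relation is linear, zeros of the excitation amplitude were engineered by D. Guéry-Odelin and J. G. Muga, Phys. Rev. A **90**, 063425 (2014).

[14] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987), Part I, Chaps. I and II, rapidly decreasing defocusing case.

[15] K. Beauchard and C. Laurent, J. Math. Pures Appl. **94**, 520 (2010).

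[16] L. M. Graves, Duke Math. J. **17**, 111 (1950).
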